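\documentclass[11pt]{amsart}
\usepackage{amssymb}
\evensidemargin\oddsidemargin

\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}
\newtheorem{Lemm}{Lemma}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Rem}{Remark}

\def\a{\alpha}
\def\eps{\varepsilon}
\def\esp{\mathbb{E}}
\def\G{\mathbf{\Gamma}}
\def\Z{\mathbf{Z}}
\def\BB{\mathcal{B}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\SS{\mathcal{S}}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[Beyond Thorin's class]{Bondesson's closure theorems beyond Thorin's class, and a Laplace criterion for hyperbolic complete monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Say that a law has order $k$ if it is the convolution of a generalized Gamma convolution with a mixture of Gamma$(k)$ laws. We show that orders add under independent multiplication and are preserved by powers $q\ge 1$, and that Thorin's class cannot be enlarged inside Bondesson's class without losing stability under sums and products. We also give a criterion for hyperbolic complete monotonicity on the Laplace transform, with a converse. Its simplest case is the theorem of Bosch and Simon on stable densities.
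\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this paper is the behaviour of infinite divisibility on the half-line under products and powers. We write $\phi_X(s)=\esp[e^{-sX}]$, we let $\G_c$ be the Gamma variable with shape $c$ (with $\G_0=0$), and $\Z_\a$ the positive stable variable with $\phi_{\Z_\a}(s)=e^{-s^\a}$. The terms of all sums and products of random variables are independent.

A variable $X\ge 0$ is a generalized Gamma convolution (GGC) if
\begin{equation}\label{GGC}
\phi_X(s)\;=\;\exp\left[-as-\int_0^\infty\log(1+s/b)\,U(db)\right]
\end{equation}
for some $a\ge 0$ and some positive measure $U$, its Thorin measure. These laws form Thorin's class. It is contained in Bondesson's class $\BB$ of infinitely divisible laws on $[0,\infty)$ with a completely monotone L\'evy density. A positive function $h$ on $(0,\infty)$ is hyperbolically completely monotone (HCM) if $h(uv)h(u/v)$ is completely monotone in $v+1/v$ for each $u>0$. An HCM density defines a GGC. The standard reference is \cite{B92}.

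Bosch and Simon \cite{BS} proved Bondesson's conjecture of 1977 that $\Z_\a$ has an HCM density if and only if $\a\le 1/2$. They used the explicit moments of $\Z_\a$, and Bondesson's theorem \cite{B15} that a product of independent GGC's is a GGC. Two general questions stand behind their work. How far do such closure theorems reach? And how can one recognize the HCM property when only the Laplace transform is known?

Our answers are stated in terms of the following classes. For an integer $k\ge 0$, let $\SS_k$ be the cone of the functions
\begin{equation}\label{Sk}
R(s)\;=\;\int_{[0,\infty]}\left(\frac{1+t}{s+t}\right)^k\rho(dt),\qquad s>0,
\end{equation}
where $\rho$ is a finite positive measure and the integrand equals $1$ at $t=\infty$. Thus $\SS_1$ consists of the Stieltjes functions. Set
\begin{align*}
\GG_k\;&=\;\{\text{laws of } G+Y\,\G_k,\text{ with $G$ a GGC and $Y\ge 0$ arbitrary}\},\\
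\HH_k\;&=\;\{h\,R,\text{ with $h$ an HCM function and $R\in\SS_k\setminus\{0\}$}\}.
\end{align*}
Then $\GG_0$ is Thorin's class and $\HH_0$ is the HCM class. Mixtures of exponential laws are in $\BB$ by Steutel's theorem \cite[Chapter 9]{SSV}, and mixtures of Gamma$(2)$ laws are infinitely divisible by Kristiansen's theorem \cite{K}. Hence
\begin{equation}\label{ID}
\GG_1\subset\BB,\qquad\text{and all laws in $\GG_2$ are infinitely divisible.}
\end{equation}
Below, $X_1,X_2,\ldots$ are independent copies of $X$.

\begin{Theo}\label{A}
Let $j,k\ge 0$ be integers.
\begin{itemize}
\item[(a)] If $X\in\GG_j$ and $X'\in\GG_k$, then $X+X'$ and $XX'$ are in $\GG_{j+k}$, and $X^q\in\GG_j$ for every $q\ge 1$.
\item[(b)] Every law with a density in $\HH_k$ belongs to $\GG_k$.
\item[(c)] Let $X\ge 0$. If $(X_1+\cdots+X_n)\,L\in\BB$ for every $n\ge 1$ and every log-normal variable $L$, then $X$ is a {\em GGC}.
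\end{itemize}
\end{Theo}

By (a) and \eqref{ID}, the variable $(G+Y\G_2)^qW$ is infinitely divisible for all GGC's $G,W$, all $q\ge1$ and every $Y\ge 0$. So is the product of any two independent variables of $\GG_1$. By (c), Thorin's class is the largest subclass of $\BB$ which contains the log-normal laws and is closed under sums and products.

\begin{Theo}\label{B}
Let $X>0$ and $\Lambda(s)=\phi_X(s^2)$.
\begin{itemize}
\item[(a)] If $-\Lambda'$ is {\em HCM} and non-increasing, then $X$ has an {\em HCM} density.
\item[(b)] For each fixed $k\ge 1$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is the Laplace transform of a {\em GGC}.
\item[(ii)] The density of $X_1+\cdots+X_n+b\,\Z_{1/2}$ is in $\HH_k$ for all $n\ge 1$ and $b>0$.
\end{itemize}
When they hold, $X$ itself has a density in $\HH_1$.
\end{itemize}
\end{Theo}

For $X=\Z_\a$ one has $-\Lambda'(s)=2\a s^{2\a-1}e^{-s^{2\a}}$, which is plainly HCM and non-increasing when $\a\le 1/2$. This is the main implication of \cite{BS}. Part (b) identifies the largest family of densities in $\HH_k$ which is closed under convolution and contains the $\frac12$-stable densities. It consists of the laws obtained by evaluating the $\frac12$-stable subordinator at an independent GGC time. For instance, it contains every sum of independent positive stable variables with indices at most $1/2$.

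The case $j=k=0$ of Theorem \ref{A}\,(a) is not new. For products it is the theorem of \cite{B15}. For powers it is a conjecture from the same paper, for which a proof was announced by Sj\"odin \cite{Sj}, and another one, described by its authors as a candidate, by Wang and Yin \cite{WY}. We give a short and complete proof in Lemma \ref{Pow}, so that nothing here depends on these preprints. Outside Thorin's class, the closest result we know is due to Wang \cite{W}: for a constant $c\ge 0$ and a GGC $W$, the variable $(c+Y\G_1)W$ has the law of $cW$ plus an exponential mixture. This is the case of Theorem \ref{A}\,(a) where $j=1$, $k=0$ and the GGC part of $X$ is constant. Concerning Theorem \ref{B}, a second proof of the Bosch--Simon theorem was found by Fourati \cite{F}, and the threshold $1/2$ was obtained for Mittag-Leffler laws in \cite{JS}.

The direct statements come from one observation: all the exponential tilts of a GGC can be realized together as the values of a random Stieltjes function. From this we deduce an interlacing property. Adding an exponential variable to a GGC multiplies its Laplace transform by a Stieltjes function, and this remains true after taking a power or a product. The converse in Theorem \ref{A} comes from a large deviation limit and the complex Burgers equation, and the one in Theorem \ref{B} from letting $b\to\infty$.

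\section{Proof of the Theorems}

We will freely use the following facts, for which we refer to \cite[Chapters 2 and 6--9]{SSV} and \cite[Chapters 3, 5 and 6]{B92}. The slit plane is $\mathbb{C}\setminus(-\infty,0]$.

\smallskip
\noindent{\bf (F1)} A function $g\ge 0$ on $(0,\infty)$ is a complete Bernstein function (CBF) if $g(s)/s\in\SS_1$. This is equivalent to $g'\in\SS_2$, to $1/g\in\SS_1$ (when $g\neq 0$), and to $g$ having a holomorphic extension to the slit plane with $\Im g\ge 0$ on the upper half-plane. There one then has $0\le\arg g(z)\le\arg z$. If $g$ is a CBF and $R\in\SS_1$, then $R\circ g\in\SS_1$ for $g\ne0$. The functions $g/g(1)$ and $\log (g/g(1))$ are bounded on compact subsets of the slit plane, uniformly over all non-zero CBF's. The CBF's are closed under pointwise limits, and $X\in\BB$ if and only if $-\log\phi_X$ is a CBF.

\smallskip
\noindent{\bf (F2)} A positive function $\phi$ with $\phi(0+)=1$ is the Laplace transform of a GGC if and only if $-s\phi'(s)/\phi(s)$ is a CBF. In the notation \eqref{GGC}, the latter function is $as+\int s(s+b)^{-1}U(db)$. Thorin's class is the weak closure of the finite convolutions of Gamma laws, and it is closed under products \cite[Theorem 1]{B15}.

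\smallskip
\noindent{\bf (F3)} A positive function $h$ is HCM if and only if $(-xh'(x)/h(x))'\in\SS_2$. This rephrases Theorem 5.3.1 of \cite{B92}. The class contains the power functions and the Laplace transforms of GGC's. It is closed under products, under positive pointwise limits, and under the changes of variable $x\mapsto cx^p$ with $c>0$ and $|p|\le 1$.

\smallskip
\noindent{\bf (F4)} By compactness of $[0,\infty]$, the cone $\SS_k$ is closed under finite pointwise limits, and hence under mixtures. The functions $R\in\SS_k$ with $R(0+)=1$ are the Laplace transforms of the variables $Y\G_k$. The Beta--Gamma identity gives $\SS_j\SS_k\subset\SS_{j+k}$. If $R\in\SS_k$ is non-zero, then \eqref{Sk} shows that $s^{-k}R(1/s)\in\SS_k$ and that
\begin{equation}\label{bound}
\left|\log R(s)-\log R(1)\right|\;\le\;k\,|\log s|.
\end{equation}
In particular $\HH_k$ is invariant under $x\mapsto c/x$.

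\smallskip
Our first lemma rests on the classical representation of a GGC through a Gamma process, see e.g. \cite{JRY}.

\begin{Lemm}\label{Tilt}
Let $V$ be a non-zero {\em GGC} with parameters $(a,U)$, and let $\gamma$ be a Gamma random measure with shape $U$ and unit rate. Then
$$V(s)\;=\;a+\int\frac{\gamma(db)}{s+b}$$
is a.s. a Stieltjes function, and for each $s\ge 0$ the law of $V(s)$ is $e^{-sv}\,\mathbb{P}[V\in dv]/\phi_V(s)$. Moreover, for every $R\in\SS_k$,
$$s\;\mapsto\;\frac{\esp[R(1/V)\,e^{-sV}]}{\phi_V(s)}\quad\text{belongs to }\SS_k.$$
\end{Lemm}

\begin{proof}
For $s,u\ge 0$ we have
$$\esp[e^{-uV(s)}]\;=\;\exp\left[-au-\int\log\Big(1+\frac{u}{s+b}\Big)U(db)\right]\;=\;\frac{\phi_V(s+u)}{\phi_V(s)},$$
which gives the first two claims. The function in the last claim is finite by \eqref{bound}, and equals $\esp[R(1/V(s))]$. As $1/V(s)$ is a CBF, the function $(1+t)/(1/V(s)+t)$ is in $\SS_1$ for every $t\in[0,\infty]$. Its $k$-th power is in $\SS_k$, and we conclude by mixing.
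\end{proof}

Taking $k=1$ and $R(x)=x^{-r}$, we see that
\begin{equation}\label{frac}
s\;\mapsto\;\frac{\esp[V^re^{-sV}]}{\phi_V(s)}\quad\text{belongs to $\SS_1$ for every } r\in[0,1].
\end{equation}

The next lemma is the power conjecture. The plan of the proof, which is to differentiate in the exponent by Palm calculus and to run an Euler scheme, is that of Wang and Yin \cite{WY}. We replace their jump generator by the explicit step \eqref{step}, whose error is uniform. This removes the need for moment estimates and for a uniqueness argument.

\begin{Lemm}\label{Pow}
If $X$ is a {\em GGC} and $p\ge 1$, then $X^p$ is a {\em GGC}.
\end{Lemm}

\begin{proof}
By weak closure we may assume that $a=0$ and that the total mass of $U$ lies in $(0,\beta]$ for some finite $\beta$. Let $\GG^\beta$ be the set of all such GGC's, and put $d(X,X')=\sup_{s>0}|\phi_X(s)-\phi_{X'}(s)|$. Let $q=1+\eps$ with $0<\eps\le 1/2$. We first show that for each $X\in\GG^\beta$ there exists $\tilde X\in\GG^\beta$ with
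\begin{equation}\label{one}
d(\tilde X,X^q)\;=\;O(\eps^2).
\end{equation}
Here and in the rest of the proof, the implied constants depend on $\beta$ only.

With the notation of Lemma \ref{Tilt}, introduce the random CBF $\psi(s)=sX(s)$, and set $D(s)=\esp[\psi(s)\log\psi(s)]$. The function $\psi$ is bounded by the total mass of $\gamma$, a Gamma variable with shape at most $\beta$. Thus $D=O(1)$ and $D(0+)=0$. The second derivative of $e^{-x^q}$ with respect to $q$ is bounded on $x>0$, $1\le q\le 3/2$. By Taylor's formula and Lemma \ref{Tilt},
\begin{equation}\label{Tay}
\phi_{X^q}(s^q)\;=\;\phi_X(s)\,(1-\eps D(s))+O(\eps^2).
\end{equation}

Let $\sigma(y)=e^y/(1+e^y)$, and write $y=\log(s/b)$, so that $\psi(s)=\int\sigma(y)\gamma(db)$. Mecke's formula for $\gamma$ reads
$$\esp\int\Theta(b,\gamma)\,\gamma(db)\;=\;\int\esp[\Theta(b,\gamma+\G_1\delta_b)]\,U(db).$$
It yields
\begin{equation}\label{Der}
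sD'(s)\;=\;\esp\left[(1+\log\psi(s))\int\sigma'(y)\,\gamma(db)\right]\;=\;\int\sigma'(y)\,M_b(s)\,U(db),
\end{equation}
where
$$M_b(s)\;=\;1+\esp\left[\log\Big(\psi(s)+\frac{s\,\G_1}{s+b}\Big)\right].$$
The differentiation and the use of Mecke's formula are justified by $0\le s\psi'(s)\le\psi(s)$. Jensen's inequality gives $M_b(s)\le K:=1+\log(1+\beta)$, and dropping $\psi(s)$ gives $M_b(s)\ge\log\sigma(y)\ge-\log 2-|y|$. Hence $|M_b(s)|\le K+|y|$.

Now define, for $z=s^q$,
\begin{equation}\label{step}
\tilde F(z)\;=\;\frac1q\int\sigma\big(y+\eps M_b(s)\big)\,U(db)\;=\;\frac1q\int\frac{\omega_b(z)}{1+\omega_b(z)}\,U(db),\qquad \omega_b(z)=\frac sb\,e^{\eps M_b(s)}.
\end{equation}
Since $M_b-1$ is the mean logarithm of a random CBF, (F1) shows that $M_b$ is holomorphic in the slit plane, with $0\le\Im M_b(s)\le\arg s$ on the upper half-plane. Therefore $0<\arg\omega_b(z)\le(1+\eps)\arg s=\arg z$ when $\Im z>0$. It follows that $\omega_b$ is a CBF, and that $\tilde F$ is a non-zero CBF bounded by $\beta$.

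From $|\sigma''(y)|\le e^{-|y|}$ and the bound on $M_b$ we obtain
$$\big|\sigma(y+\eps M_b(s))-\sigma(y)-\eps\,\sigma'(y)M_b(s)\big|\;\le\;\eps^2\,(K+|y|)^2\,e^{K-|y|/2}.$$
Integrate this inequality against $U(db)$ and $ds/s=dy$, and use \eqref{Der}. This gives, uniformly in $s>0$,
$$\int_0^{s^q}\tilde F(z)\,\frac{dz}z\;=\;-\log\phi_X(s)+\eps D(s)+O(\eps^2).$$
In particular the left-hand side is finite. By (F2), it equals $-\log\phi_{\tilde X}(s^q)$ for some $\tilde X\in\GG^\beta$. Comparing with \eqref{Tay} proves \eqref{one}.

To conclude, observe that $d(X^r,X'^r)\le d(X,X')$ for $0<r\le 1$, because $x\mapsto e^{-sx^r}$ is a probability mixture of the functions $x\mapsto e^{-ux}$. Take $p>1$ and $q=p^{1/n}$ with $n$ large. Set $V_0=X$ and $V_{i+1}=\tilde V_i$. Then
$$d\big(V_{i+1}^{\,q^{-i-1}},V_i^{\,q^{-i}}\big)\;\le\;d(V_{i+1},V_i^q)\;=\;O(n^{-2}),$$
so that $d(V_n^{1/p},X)=O(1/n)$. Thus $X^p$ is the limit in law of the GGC's $V_n$.
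\end{proof}

We come to the interlacing property.

\begin{Lemm}\label{Int}
Let $G$ and $W$ be {\em GGC}'s, $y\ge 0$, $q\ge 1$ and $X=G+y\G_1$. Then
$$\frac{\phi_{X^q}}{\phi_{G^q}}\;\in\;\SS_1\qquad\text{and}\qquad\frac{\phi_{XW}}{\phi_{GW}}\;\in\;\SS_1.$$
\end{Lemm}

\begin{proof}
We may assume $y>0$. An integration by parts gives
\begin{equation}\label{IPP}
\esp[g(G)]\;=\;\esp[g(X)-y\,g'(X)]
\end{equation}
for every bounded $C^1$ function $g$ on $[0,\infty)$ with bounded derivative. The variable $V=X^q$ is a GGC by Lemma \ref{Pow}. Choosing $g(x)=e^{-sx^q}$, we get
$$\frac{\phi_{G^q}(s)}{\phi_{X^q}(s)}\;=\;1+qys\,\frac{\esp[V^{1-1/q}e^{-sV}]}{\phi_V(s)}.$$
This is a CBF by \eqref{frac}, so its reciprocal is in $\SS_1$.

For the product, since $\SS_1$ is closed under pointwise limits, we may assume that $G$ and $W$ are non-zero finite Gamma convolutions. Let $\pi_s$ be the law of $(X,W)$ tilted by $e^{-sXW}$. Applying \eqref{IPP} conditionally on $W$ gives
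$$\frac{\phi_{GW}(s)}{\phi_{XW}(s)}\;=\;1+ys\int w\,\pi_s(dx,dw).$$
It is therefore enough to show that the last integral is a Stieltjes function of $s$.

Let $X^{(n)}(\cdot)$ and $W^{(n)}(\cdot)$, $n\ge 1$, be independent copies of the random Stieltjes functions attached to $X$ and $W$ by Lemma \ref{Tilt}. Put $w_0\equiv 1$ and
$$x_n(s)\;=\;X^{(n)}\big(s\,w_{n-1}(s)\big),\qquad w_n(s)\;=\;W^{(n)}\big(s\,x_n(s)\big).$$
By (F1) and induction, $x_n$ and $w_n$ are a.s. Stieltjes functions.

Now fix $s>0$. Under $\pi_s$, the conditional law of $X$ given $W=w$ is the law of $X(sw)$, and that of $W$ given $X=x$ is the law of $W(sx)$. So the above recursion is the Gibbs sampler for $\pi_s$. In particular $(w_n(s))_{n\ge 0}$ is a Markov chain on $(0,\infty)$, with a strictly positive transition density, which leaves the second marginal of $\pi_s$ invariant. By Doob's theorem it converges in law to this marginal. It is uniformly integrable, since $w_n(s)\le W^{(n)}(0)\elaw W$. Consequently
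$$\int w\,\pi_s(dx,dw)\;=\;\lim_{n\to\infty}\esp[w_n(s)],$$
which is a pointwise limit of Stieltjes functions.
\end{proof}

\begin{Rem}
{\em Lemma \ref{Int} says that the distribution function of the Thorin measure of $XW$ exceeds that of $GW$ by an amount between $0$ and $1$, just as for eigenvalue counts under a rank one perturbation. The recursion in its proof is reminiscent of the random continued fractions of Letac and Seshadri \cite{LS}.}
\end{Rem}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{A}]
(a) By (F4), a law is in $\GG_k$ if and only if its Laplace transform is that of a GGC multiplied by a function of $\SS_k$. This settles the case of sums.

Write $X=G+Y\G_j$ and $X'=G'+Y'\G_k$, and condition on $Y=y$ and $Y'=y'$. One passes from $GG'$ to $(G+y\G_j)(G'+y'\G_k)$ in $j+k$ steps, each of which adds an exponential variable to one of two GGC factors. By Lemma \ref{Int}, each step multiplies the Laplace transform by a function of $\SS_1$. The product of these functions is in $\SS_{j+k}$. Integrating in $(y,y')$, we find $\phi_{XX'}/\phi_{GG'}\in\SS_{j+k}$. Since $GG'$ is a GGC, we have $XX'\in\GG_{j+k}$. In the same way $\phi_{X^q}/\phi_{G^q}\in\SS_j$, and $G^q$ is a GGC by Lemma \ref{Pow}.

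\smallskip
(b) By (F4) the density can be written $f(x)=h(x)R(1/x)$, with $h$ HCM and $R\in\SS_k$. If $h$ is integrable, we may assume that it is the density of a GGC $V$. The Laplace transform of $f$ is then $\esp[R(1/V)e^{-sV}]$, and Lemma \ref{Tilt} applies.

In general, \eqref{bound} shows that the HCM function $h(x)e^{-\eps(x+1/x)}$ is integrable for every $\eps>0$. So $f$ is a weak limit of laws in $\GG_k$. It remains to note that $\GG_k$ is weakly closed. Indeed, if a sequence of sums of two non-negative variables is tight, then so are both sequences of terms, and we apply (F2) and (F4) along a subsequence.

\smallskip
(c) Letting $L\to 1$ shows that $X\in\BB$. Set $H_0(u)=-\log\phi_X(e^u)$ for real $u$. Let $\tau>0$, and let $\log L$ be centred Gaussian with variance $\tau/n$. The Laplace transform of $(X_1+\cdots+X_n)L$ at $e^u$ equals
$$\sqrt{\frac n{2\pi\tau}}\int_{\mathbb{R}}\exp\left[-n\Big(H_0(w)+\frac{(u-w)^2}{2\tau}\Big)\right]dw.$$
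Take the logarithm, divide by $-n$ and let $n\to\infty$. By Laplace's method the limit is
$$H_\tau(u)\;=\;\min_{w\in\mathbb{R}}\left\{H_0(w)+\frac{(u-w)^2}{2\tau}\right\},$$
and by assumption $H_\tau(\log s)$ is a CBF. Since $H_\tau(0)\le H_0(0)$, it follows from (F1) that the functions $p_\tau=H_\tau'$ are holomorphic in the strip $\Sigma=\{|\Im u|<\pi\}$, and bounded on its compact subsets uniformly in $\tau\ge 0$.

For $\tau\ge 0$ and $\delta>0$, the semigroup property of the above formula gives
$$H_{\tau+\delta}(u)\;=\;\min_{w\in\mathbb{R}}\left\{H_\tau(w)+\frac{(u-w)^2}{2\delta}\right\}.$$
Both $H_\tau$ and $H_{\tau+\delta}$ are differentiable. Hence a minimizer $w$ satisfies $p_\tau(w)=(u-w)/\delta=p_{\tau+\delta}(u)$. Thus $w=u-\delta p_{\tau+\delta}(u)$ is a continuous function of $u$, which is one-to-one because $u=w+\delta p_\tau(w)$. The identity
\begin{equation}\label{Burg}
p_{\tau+\delta}\big(w+\delta\,p_\tau(w)\big)\;=\;p_\tau(w)
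\end{equation}
therefore holds for $w$ in a non-trivial interval. Let $Q\subset\Sigma$ be a compact rectangle, symmetric about the real axis, with non-empty interior. If $\delta$ is small enough, independently of $\tau$, then $w+\delta p_\tau(w)\in\Sigma$ for all $w\in Q$. By analytic continuation, \eqref{Burg} then holds on $\mathbb{R}$ and on $Q$.

Suppose that $0<\Im w_0<\pi$ and $\Im p_0(w_0)<0$. The path $w_\tau=w_0+\tau p_0(w_0)$ reaches the real axis at some time $T>0$, and until then it stays in such a rectangle $Q$. Applying \eqref{Burg} $N$ times with $\delta=T/N$ and $N$ large, we get $p_T(w_T)=p_0(w_0)$. This is impossible, since $p_T$ is real on the real axis.

Hence the non-negative function $-s\phi_X'(s)/\phi_X(s)=p_0(\log s)$ has a non-negative imaginary part on the upper half-plane. It is a CBF, and $X$ is a GGC by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
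Suppose that $\Lambda=\phi_Y$ for some $Y\ge 0$. Then $Y>0$ a.s. because $\Lambda(\infty)=0$, and $X\elaw Y^2\,\Z_{1/2}$. The density of $b^2\Z_{1/2}$ is
$$g_b(x)\;=\;\frac{b}{2\sqrt\pi}\,x^{-3/2}e^{-b^2/4x},$$
so that $X$ has the density
\begin{equation}\label{dens}
f(x)\;=\;\frac{x^{-3/2}}{2\sqrt\pi}\;\esp\big[Y\,e^{-Y^2/4x}\big].
\end{equation}

\smallskip
(a) Put $g=-\Lambda'$. The function $-sg'(s)/g(s)$ is non-negative, with derivative in $\SS_2$. It is therefore a CBF, that is $-g'/g\in\SS_1$. This property is preserved by shifts. By (F2), $g(\eps+s)/g(\eps)$ is the Laplace transform of a GGC $Y_\eps$ for every $\eps>0$.

In particular $g$ is completely monotone, so that $\Lambda=\phi_Y$ for some $Y$. The law of $Y_\eps$ is proportional to $ye^{-\eps y}\,\mathbb{P}[Y\in dy]$. By Lemma \ref{Pow} the variable $Y_\eps^2$ is a GGC, and hence $s\mapsto\esp[Ye^{-\eps Y-sY^2}]$ is HCM. Letting $\eps\to 0$ and using \eqref{dens} and (F3), we see that $f$ is HCM.

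\smallskip
(b) Assume (i), so that $Y$ is a GGC. Then $V=Y^2$ is a GGC by Lemma \ref{Pow}. By \eqref{dens} and \eqref{frac} with $r=1/2$,
$$f(x)\;=\;x^{-3/2}\,\phi_V(1/4x)\,R(1/4x)$$
for some $R\in\SS_1$. Hence $f\in\HH_1\subset\HH_k$. This also gives (ii), because $X_1+\cdots+X_n+b\,\Z_{1/2}$ satisfies (i) with the GGC $Y_1+\cdots+Y_n+\sqrt b$.

Conversely, assume (ii). Let $S_n=X_1+\cdots+X_n$, and let $f_{n,b}$ be the density of $S_n+b^2\Z_{1/2}$. At the point $x=b/2s$ we have
$$\frac{f_{n,b}(x)}{g_b(x)}\;=\;\esp\left[\frac{g_b(x-S_n)}{g_b(x)}\,\mathbf{1}_{\{S_n<x\}}\right]\;=\;\esp\left[\Big(1-\frac{S_n}x\Big)^{-3/2}\exp\Big(\frac{-s^2S_n}{1-S_n/x}\Big)\mathbf{1}_{\{S_n<x\}}\right].$$
Since $g_b$ increases on $(0,b^2/6)$, the integrand is at most $1$ when $b$ is large. By dominated convergence, this ratio tends to $\Lambda(s)^n$ as $b\to\infty$, locally uniformly in $s>0$.

On the other hand, $g_b(b/2s)$ is a constant multiple of $s^{3/2}e^{-bs/2}$, and $s\mapsto f_{n,b}(b/2s)$ is in $\HH_k$. The ratio thus has the form $e^{bs/2}h(s)R(s)$, with $h$ HCM, $R\in\SS_k$ and $R(1)=1$. For each $n$, choose $b=b_n$ so large that its logarithm is within distance $1$ of $n\log\Lambda(s)$ on $[1/n,n]$, and call $h_n$ the corresponding function $h$. By \eqref{bound},
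$$\log\Lambda(s)\;=\;\lim_{n\to\infty}\frac1n\Big(\frac{b_ns}2+\log h_n(s)\Big)$$
locally uniformly on $(0,\infty)$.

Put $F(s)=-s\Lambda'(s)/\Lambda(s)\ge 0$. Then, in the sense of distributions,
$$-F''(s)\;=\;\lim_{n\to\infty}\frac1n\left(\frac{s\,h_n'(s)}{h_n(s)}\right)''.$$
By (F3) the functions on the right-hand side belong to $\SS_3$. They are monotone and $F''$ is continuous, so the convergence is pointwise and $-F''\in\SS_3$. In particular $F$ is concave. As $F\ge 0$, the derivative $F'$ decreases to some limit $a\ge 0$, and
$$F'(s)\;=\;a-\int_s^\infty F''(u)\,du\;\in\;\SS_2.$$
Hence $F$ is a CBF, and (i) follows from (F2).
\end{proof}

\section{Further remarks}

\subsection{Some new infinitely divisible laws}

Several well-studied families lie in $\GG_1$ without being contained in Thorin's class. The hitting time of a point by a one-dimensional diffusion, conditioned to be finite, is a sum of exponential variables and of an exponential mixture, by a theorem of Yamazato \cite{Y}. The bell-shaped densities on the half-line have the same structure, up to a shift, by the theorem of Kwa\'snicki and Simon \cite{KS}. Finally, the proof of Wang \cite{W} shows that $\Z_\a^p\in\GG_1$ for all $\a\in(0,1)$ and $p>0$.

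Let $T$ and $T'$ be independent variables from these families. Theorem \ref{A} shows that $(G+T)^qW\in\BB$ for all GGC's $G,W$ and all $q\ge 1$, and that $TT'$ is infinitely divisible. For example, the product of two independent diffusion hitting times is infinitely divisible, and so is $\Z_\a^p\times\Z_{\a'}^{p'}$ for all $\a,\a'\in(0,1)$ and $p,p'>0$.

Since $\HH_k$ is invariant under inversion, a variable $X$ with a density in $\HH_2$ also has the main property for which HCM densities were introduced: $X^qW$ is infinitely divisible whenever $|q|\ge 1$ and $W$ is a GGC. The order $2$ cannot be increased, because some mixtures of Gamma$(3)$ laws are not infinitely divisible, see \cite[Chapter VI]{SH}.

\subsection{Time-changed stable subordinators}

The threshold $1/2$ of \cite{BS} is the same for every GGC time change with finite mean.

\begin{Coro}
Let $e^{-\Psi}$ be the Laplace transform of a non-zero {\em GGC} with finite mean, let $\a\in(0,1)$, and let $(S_t)$ be the subordinator with exponent $\Psi(s^\a)$. Then $S_t$ has a density in $\HH_1$ for all $t>0$ if and only if $\a\le 1/2$. If $\Psi'$ is {\em HCM}, the same equivalence holds with $\HH_0$ in place of $\HH_1$.
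\end{Coro}

\begin{proof}
For $\a\le 1/2$, the function $\Lambda(s)=e^{-t\Psi(s^{2\a})}$ is the Laplace transform of a GGC by (F2), since a CBF of $s^{2\a}$ is a CBF. If $\Psi'$ is HCM, then $-\Lambda'(s)=2\a t\,s^{2\a-1}\Psi'(s^{2\a})\Lambda(s)$ is HCM and non-increasing. In both cases Theorem \ref{B} applies.

Conversely, if $S_t$ has a density in $\HH_1$, then $1/S_t$ is infinitely divisible by Theorem \ref{A}\,(b). As $t\to\infty$, the variable $t^{-1/\a}S_t$ converges in law to a multiple of $\Z_\a$. Hence $1/\Z_\a$ is infinitely divisible, which forces $\a\le 1/2$, see \cite{BS}.
\end{proof}

For example, for every $\beta\in(0,1]$, the subordinator with exponent $(1+s^\a)^\beta-1$ has HCM densities at all times if and only if $\a\le 1/2$. The case $\beta=1$ is the theorem of \cite{BS}. For $1/2<\beta<1$ the time change is a tempered stable variable without an HCM density, so the result does not follow from the stability of the HCM class under products.

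\subsection{What is left open}

The Stieltjes factor in Theorem \ref{B}\,(b) cannot be removed. Let $p_t$ be the density with Laplace transform $\exp(-ts^{1/2}-ts^\a)$, where $\a<1/2$. As $t\to 0$, the function $p_t/t$ converges vaguely on $(0,\infty)$ to the L\'evy density $c\,x^{-3/2}+c'x^{-1-\a}$, which is strictly log-convex in $\log x$. HCM functions are log-concave in $\log x$, so $p_t$ is not HCM for small $t$. Theorem \ref{B}\,(a) is only a sufficient condition, and we do not have an exact description of the subordinators whose densities are all HCM.

We also do not know whether Thorin's class is maximal among all infinitely divisible laws, rather than within $\BB$. The proof of Theorem \ref{A}\,(c) can be repeated with Bernstein functions and the strip $|\Im u|<\pi/2$. It shows that if all the variables $(X_1+\cdots+X_n)L$ are infinitely divisible, then $-s\phi_X'(s)/\phi_X(s)$ has a non-negative imaginary part in the first quadrant. This fails for the Dickman law, where this function is $1-e^{-s}$. Hence the product of a self-decomposable variable and an independent log-normal variable need not be infinitely divisible.

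\end{document}
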